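\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{Cops and robbers on graphs and digraphs of small diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many cops are needed to catch a robber in a graph of order $n$ and diameter $D$. Meyniel's conjecture asserts that $O(\sqrt n)$ cops suffice in every connected graph. We prove the bound $O(D^2\sqrt{n\log n}\,(\log\log n)^6)$, which also holds for strongly connected digraphs. For bounded diameter, this is within a factor $(\log n)^{1/2+o(1)}$ of the optimum. In particular it is below $\sqrt n\log n$, the cost of a union bound over independent cops who each succeed with probability $n^{-1/2}$. Our cops act independently only until each has about $\log n$ candidate targets left, and the targets are then distributed by a matching. We also show that $O(sDn^{s/(s+1)}\log^3n)$ cops catch a robber of speed $s$ in an undirected graph. This gives the exponent conjectured by Mehrabian for all graphs of diameter $n^{o(1)}$.
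\end{abstract}

\section{Introduction}

Pursuit games on graphs ask how many searchers it takes to catch a moving target. The best known of them is \emph{Cops and Robbers}, due to Nowakowski and Winkler~\cite{NW83} and Quilliot~\cite{Q78}, in which both sides see everything and move along edges in turn. Its central problem is Meyniel's conjecture, recorded by Frankl~\cite{F87}: $O(\sqrt n)$ cops should be enough in any connected graph on $n$ vertices. A variant in which the robber is faster than the cops was considered in~\cite{FGKNS10}.

Graphs of bounded diameter are a natural test case for both games, since the classical extremal examples belong to this class. Here we bound the number of cops in terms of the order and the diameter.

\bigskip

\noindent\textbf{Concepts and definitions.} Graphs and digraphs are finite. A graph is regarded as a digraph with two opposite arcs for each edge. The \emph{diameter} of a strongly connected digraph is the largest distance from one vertex to another. A \emph{walk of length $T$} is a sequence $R=(r_0,\ldots,r_T)$ of vertices in which each $r_{t+1}$ is either $r_t$ or an out-neighbour of $r_t$. We write $R_t=(r_0,\ldots,r_t)$ for its prefixes.

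The cops choose their vertices first, and then the robber chooses his. In each of the rounds $0,1,2,\ldots$, every cop stays put or crosses one arc, after which the robber does likewise. The cops win when one of them shares a vertex with the robber.

\begin{definition}[Aigner and Fromme~\cite{AF84}]
The \emph{cop number} $c(G)$ is the least number of cops that have a winning strategy in $G$.
\end{definition}

\begin{definition}[Fomin, Golovach, Kratochv\'il, Nisse and Suchan~\cite{FGKNS10}]
A robber has \emph{speed $s$} if, in each round, he may follow any walk of length $s$ that contains no vertex occupied by a cop. The least number of cops that catch such a robber in $G$ is denoted $c_s(G)$.
\end{definition}

We write $\log$ for the binary logarithm and $\ln$ for the natural one. The standard facts that we use about entropy $H$ and relative entropy $\KL$ can be found in~\cite{CT06}.

\bigskip

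\noindent\textbf{Previous work.} Frankl~\cite{F87} showed that $c(G)=o(n)$ for connected graphs. Lu and Peng~\cite{LP12}, Scott and Sudakov~\cite{SS11}, and Frieze, Krivelevich and Loh~\cite{FKL12} improved this to $n2^{-(1-o(1))\sqrt{\log n}}$. For strongly connected digraphs, the bound $O(n(\log\log n)^2/\log n)$ is proved in~\cite{FKL12}. Meyniel's conjecture holds for random graphs~\cite{PW16}, for graphs of diameter~2 and for bipartite graphs of diameter~3~\cite{LP12,W15}. Hosseini, Knox and Mohar~\cite{HKM20} obtained $n^{4/7+o(1)}$ for diameter~3 and $n^{3/5+o(1)}$ for diameter~4.

The closest work to ours is the recent paper of Erde~\cite{E26}, who proved that $c(G)=O(n^{3/4}\ln n)$ for all connected graphs. He shows by an information-theoretic argument that, for every distribution on robber walks of length $D\ln n$, a single cop can intercept the walk with probability $\Omega(n^{-1/2})$. Together with a union bound over all walks, this gives $c(G)=O(D\sqrt n\log^2n)$ for graphs of diameter $D$.

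For a robber of fixed speed $s$, Mehrabian~\cite{M11} conjectured that the largest value of $c_s(G)$ over connected graphs on $n$ vertices has order $n^{s/(s+1)}$. Alon and Mehrabian~\cite{AM11} proved the lower bound, and an upper bound of the form $n^{1-o(1)}$ is given in~\cite{FKL12}.

\bigskip

\noindent\textbf{Our results and structure of the paper.} Our main result is that strongly connected digraphs of order $n$ and diameter $D$ have cop number $O(D^2\sqrt{n\log n}\,(\log\log n)^6)$. This is $o(\sqrt n\log n)$ whenever $D\leq(\log n)^{1/4-\varepsilon}$ for a fixed $\varepsilon>0$. It falls short of Meyniel's conjecture for bounded diameter by a factor $(\log n)^{1/2+o(1)}$. We also prove that $c_s(G)=O(sDn^{s/(s+1)}\log^3n)$ for undirected graphs.

Both proofs first let one cop play against a random walk, an approach that we take from Erde~\cite{E26}. The second result extends his one-cop statement to all speeds. The first needs more, because a union bound over independent cops already costs a factor $\log n$. We let each cop stop early and name a list of possible targets. Since every target has small weight on every list, the union bound becomes cheap. Hall's theorem, used for this game in~\cite{LP12,FKL12}, then assigns the targets. To show that stopping early loses little, we compare two conditionally independent walks with the same endpoint. Such copies are a familiar tool in entropy proofs, see for instance~\cite{S14}.

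Section~\ref{sec:main} deals with digraphs and a robber of ordinary speed, and Section~\ref{sec:fast} with graphs and a fast robber. Open questions are collected in Section~\ref{sec:conclu}.

\section{Digraphs of small diameter}\label{sec:main}

We begin with our main bound.

\begin{theorem}\label{thm:main}
Let $G$ be a strongly connected digraph on $n\geq3$ vertices, of diameter $D$, and let $J=\lceil\log\log(4n)\rceil$. Then $c(G)\leq 2^{15}D^2J^6\sqrt{n\ln n}$. In particular, graphs and digraphs of bounded diameter have cop number at most $\sqrt n\,(\log n)^{1/2+o(1)}$.
\end{theorem}

Throughout this section we put
\[
T=JD+1,\qquad \eta=\frac1{\ln n},
\]
so that $1/n\leq\eta\leq1$. All cops start at the same fixed vertex. The robber is at $r_t$ at the beginning of round $t$, so a cop's move in that round may depend on $R_t$.

\subsection{From plans to strategies}

A plan describes a cop who plays alone for a while and then lists the vertices where he offers to meet the robber in round $T$.

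\begin{definition}
A \emph{plan} consists of the following.
\begin{enumerate}[(i)]
\item A \emph{stopping round} $\tau\in\{0,\ldots,T\}$.
\item A deterministic strategy for one cop in the rounds before $\tau$.
\item For each walk $R_\tau$, a function $f_{R_\tau}\colon V(G)\to[0,\eta]$ whose values sum to at most $1$. It must vanish on every vertex that the cop cannot reach in $T-\tau+1$ moves from his position at the beginning of round $\tau$.
\end{enumerate}
The \emph{value} of the plan on a walk $R$ of length $T$ is $f_{R_\tau}(r_T)$.
\end{definition}

\begin{lemma}\label{lem:round}
Let $p>0$. Suppose that for every distribution on the walks of length $T$, some plan has expected value at least $p$. Then $c(G)\leq 8(T+1)/p+1$.
\end{lemma}

\begin{proof}
The vectors of values of plans form a compact subset of a finite-dimensional space. By the minimax theorem, there is a finitely supported distribution on plans whose expected value on every single walk is at least $p$. Let $K=\lfloor 8(T+1)/p\rfloor+1$, and draw $K$ plans independently from this distribution.

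Fix a walk. The $K$ values on it are independent and lie in $[0,\eta]$, and their sum has mean $\mu>8(T+1)$. By the Chernoff bound, this sum is at most $\mu/2$ with probability at most
\[
e^{-\mu/(8\eta)}<n^{-(T+1)}.
\]
There are at most $n^{T+1}$ walks. We may therefore fix $K$ plans, with stopping rounds $\tau_i$ and functions $f^i$, whose values sum to at least $T+1$ on every walk.

Cop $i$ follows plan $i$ before round $\tau_i$. At the beginning of round $\tau$, let $I_\tau=\{i:\tau_i=\tau\}$ and
\[
X_\tau=\Big\{v\in V(G):\ \sum_{i\in I_\tau}f^i_{R_\tau}(v)\geq1\Big\}.
\]
Join $v\in X_\tau$ to $i\in I_\tau$ if $f^i_{R_\tau}(v)>0$. For every $S\subseteq X_\tau$ we have
\[
|S|\leq\sum_{i\in I_\tau}\sum_{v\in S}f^i_{R_\tau}(v),
\]
and the right-hand side is at most the number of cops joined to $S$. By Hall's theorem, the vertices of $X_\tau$ can be assigned to distinct cops joined to them. Each assigned cop goes to his vertex, arrives by round $T$, and waits there. The other cops of $I_\tau$ stay put.

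Suppose that the robber is still free at the beginning of round $T$, having followed the walk $R$. The values of the plans on $R$ sum to at least $T+1$, and there are $T+1$ possible stopping rounds. Hence $r_T\in X_\tau$ for some $\tau$, and a cop occupies $r_T$ after the cops' move in round $T$.
\end{proof}

\subsection{A plan against a random walk}

Let $P$ be a distribution on the walks of length $T$. For a prefix $W$ of positive probability, let $\pi_W(v)$ be the probability that the walk ends at $v$, given that it begins with $W$.

Our cop will need $D$ rounds to reach a starting position. The next lemma finds a period of this length during which the robber reveals little about his endpoint, compared with what he has already revealed.

\begin{lemma}\label{lem:block}
There are integers $u\geq0$ and $w=u+D<T$ such that, with probability at least $1/(2J)$, a walk $R$ drawn from $P$ satisfies
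\begin{equation}\label{eq:quiet}
\pi_{R_w}(r_T)\leq 4n\,\pi_{R_u}(r_T)^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $0\leq j\leq J$, put $Y_j=4n\,\pi_{R_{jD}}(r_T)$. Given $r_0$, the vertices $v$ with $\pi_{R_0}(v)<1/(2n)$ have total probability at most $1/2$. Thus $Y_0\geq2$ with probability at least $1/2$.

If $Y_0\geq2$ and $Y_{j+1}>Y_j^2$ for all $j<J$, then $Y_J>2^{2^J}\geq4n$, which is impossible. So for some fixed $j<J$, the inequality $Y_{j+1}\leq Y_j^2$ holds with probability at least $1/(2J)$. This is~\eqref{eq:quiet} with $u=jD$.
\end{proof}

\begin{lemma}\label{lem:plan}
Some plan has expected value at least $\sqrt{\eta/n}\,\big/\big(2^{10}J^4T\big)$ under $P$.
\end{lemma}

\begin{proof}
Take $u$ and $w$ from Lemma~\ref{lem:block}. Draw $R$ from $P$ and put $x=r_T$. Then draw a second walk $A=(\alpha_0,\ldots,\alpha_T)$ from $P$, conditioned on $A_u=R_u$ and $\alpha_T=x$. Let $Q$ be the law of the pair $(A,R)$. Given $R_u$ and $x$, the two walks are independent and identically distributed. In particular, $Q$ is invariant under exchanging them.

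An expression such as $Q(\alpha_t\mid A_{t-1},R_t)$ denotes the conditional probability of the value that actually occurs. For $w\leq i,k\leq T$, let $\rho_{i,k}(v)$ be the probability under $Q$ that $x=v$, given $A_i$ and $R_k$. We abbreviate
\[
\pi=\pi_{R_u}(x),\qquad \pi^A=\pi_{A_w}(x),\qquad \pi^R=\pi_{R_w}(x),\qquad \rho_{i,k}=\rho_{i,k}(x).
\]
These random variables are positive almost surely, and $\rho_{T,T}=1$. For $w\leq t\leq T$, define
\[
L_t=\frac{\pi^A}{\pi}\prod_{i=w+1}^{t}\frac{\rho_{i,i}}{\rho_{i-1,i}},
\qquad
M_t=\frac{\rho_{w,w}}{\pi^A}\prod_{i=w+1}^{t}\frac{\rho_{i-1,i}}{\rho_{i-1,i-1}} .
\]
They record what the steps of $A$ and the steps of $R$, respectively, reveal about $x$. By telescoping, for $t>w$,
\begin{equation}\label{eq:tele}
\pi L_{t-1}M_t=\rho_{t-1,t}\qquad\text{and}\qquad \pi L_tM_t=\rho_{t,t}.
\end{equation}

\medskip
\noindent\emph{The plans.} We describe at most $T$ randomized plans. Fixing the random choices of such a plan suitably gives a plan whose expected value is at least as large.

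The first plan waits, stops in round $u$, and declares $f(v)=\min\{\eta,\pi_{R_u}(v)\}$. This is allowed because $T-u\geq D$. Its expected value is $\E_Q[\min\{\eta,\pi\}]$.

There is one further plan for each stopping round $\tau$ with $w<\tau\leq T$.
\begin{itemize}
\item The cop waits until round $u$. He then draws a prefix $A_w$ from $P$ conditioned on $A_u=R_u$, and goes to $\alpha_w$. He is there by round $w$, since $w-u=D$.
\item In each round $t$ with $w<t<\tau$, he draws $\alpha_t$ from $Q(\,\cdot\mid A_{t-1},R_t)$ and moves to it.
\item In round $\tau$, he declares $f(v)=\min\{\eta,\rho_{\tau-1,\tau}(v)\}$.
\end{itemize}
If he meets a conditioning event of probability zero, he stops moving and declares $f=0$. When $f(v)>0$, some walk of length $T-\tau+1$ leads from $\alpha_{\tau-1}$ to $v$, so this is indeed a plan.

Let $Q'$ be the law of $(A_{\tau-1},R)$ when this cop plays against a walk $R$ drawn from $P$. Conditional independence and Bayes' rule give
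\begin{align*}
Q(A_w\mid R)&=P(A_w\mid R_u)\,\frac{\pi^A}{\pi},\\
Q(\alpha_t\mid A_{t-1},R)&=Q(\alpha_t\mid A_{t-1},R_t,x)=Q(\alpha_t\mid A_{t-1},R_t)\,\frac{\rho_{t,t}}{\rho_{t-1,t}} .
\end{align*}
Multiplying these identities, we get $Q(A_{\tau-1},R)=L_{\tau-1}\,Q'(A_{\tau-1},R)$ wherever the left-hand side is positive. So the expected value of the plan is at least $\E_Q[\min\{\eta,\rho_{\tau-1,\tau}\}/L_{\tau-1}]$. By~\eqref{eq:tele}, the expected values of all our plans sum to at least $\E_Q[Z]$, where
\[
Z=\min\{\eta,\pi\}+\sum_{\tau=w+1}^{T}\min\Big\{\frac{\eta}{L_{\tau-1}},\ \pi M_\tau\Big\}.
\]

\medskip
\noindent\emph{Exchanging the two walks.} Let $\widetilde L_t$ be the value of $L_t$ on the exchanged pair $(R,A)$, that is,
\[
\widetilde L_t=\frac{\pi^R}{\pi}\prod_{i=w+1}^{t}\frac{\rho_{i,i}}{\rho_{i,i-1}} .
\]
Then
\begin{equation}\label{eq:swap}
\widetilde L_t=\Gamma S_tM_t,\qquad\text{where}\quad
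\Gamma=\frac{\pi^A\pi^R}{\pi\rho_{w,w}}
\quad\text{and}\quad
S_t=\prod_{i=w+1}^{t}\frac{\rho_{i,i}\,\rho_{i-1,i-1}}{\rho_{i-1,i}\,\rho_{i,i-1}} .
\end{equation}
Both $\Gamma$ and $S_t$ are unchanged by the exchange.

Write $F$ for the pair $(A_{i-1},R_{i-1})$. Given $F$ and $x$, the vertices $\alpha_i$ and $r_i$ are independent. By Bayes' rule, the $i$-th factor of $S_t$ therefore equals
\[
\frac{Q(\alpha_i\mid F)\,Q(r_i\mid F)}{Q(\alpha_i,r_i\mid F)} ,
\]
whose expectation given $F$ is at most $1$. Hence $(S_t)$ is a nonnegative supermartingale with $S_w=1$. Put $C=16J^2$. By the maximal inequality, $\max_tS_t>C$ with probability at most $1/C$.

Next, conditioning on $A_w$ and $R_w$ shows that $\E_Q[\pi^R/\rho_{w,w}]\leq1$. So $\pi^R/\rho_{w,w}>C$ with probability at most $1/C$.

Finally, since the two walks are conditionally independent and identically distributed, Jensen's inequality shows that both satisfy~\eqref{eq:quiet} with probability at least $1/(4J^2)$. When they do, we have $L_w=\pi^A/\pi\leq4n\pi$ and $\widetilde L_w=\pi^R/\pi\leq4n\pi$.

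Let $\mathcal G$ be the event that
\[
L_w\leq4n\pi,\qquad \widetilde L_w\leq4n\pi,\qquad \Gamma\leq4Cn\pi,\qquad \max_tS_t\leq C .
\]
It is invariant under the exchange. As $\Gamma=L_w\,\pi^R/\rho_{w,w}$, the three estimates above give
\[
Q(\mathcal G)\geq\frac1{4J^2}-\frac2C=\frac1{8J^2}.
\]

\medskip
\noindent\emph{Estimating $Z$.} Put $\theta=C\sqrt{\eta n}$ and $\delta=\sqrt{\eta/n}/(4C)$, so that $\eta/\theta\geq\delta$. A pair in $\mathcal G$ has $Z\geq\delta$ in each of the following cases.
\begin{enumerate}[(a)]
\item $4n\pi>\theta$. Then $\min\{\eta,\pi\}\geq\delta$, using $\eta\geq\sqrt{\eta/n}$.
\item $L_t\leq\theta$ for all $t$ with $w\leq t\leq T$. By~\eqref{eq:tele} we have $\pi M_T=1/L_T\geq1/\theta$, so the term $\tau=T$ of $Z$ is at least $\eta/\theta$.
\item $L_{t-1}\leq\theta<\widetilde L_t$ for some $t>w$. Then $\eta/L_{t-1}\geq\delta$, and by~\eqref{eq:swap},
\[
\pi M_t=\frac{\pi\widetilde L_t}{\Gamma S_t}\geq\frac{\theta}{4C^2n}=\delta .
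\]
So the term $\tau=t$ of $Z$ is at least $\delta$.
\end{enumerate}

Consider a pair in $\mathcal G$ for which (a) and (b) fail. Let $t$ be the first index with $\max\{L_t,\widetilde L_t\}>\theta$. It exists because (b) fails, and $t>w$ because (a) fails. If $\widetilde L_t>\theta$, then (c) holds. Otherwise $\widetilde L_{t-1}\leq\theta<L_t$, and (c) holds for the exchanged pair.

Thus, for every pair in $\mathcal G$, either the pair or its exchange has $Z\geq\delta$. As $Q$ is invariant under the exchange,
\[
\E_Q[Z]\geq\frac{\delta\,Q(\mathcal G)}2\geq\frac{\sqrt{\eta/n}}{2^{10}J^4}.
\]
We used at most $T$ plans, so one of them has the required expected value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:round} and~\ref{lem:plan} give
\[
c(G)\leq2^{13}\,T(T+1)\,J^4\sqrt{n\ln n}+1 .
\]
Since $J\geq2$, we have $T(T+1)\leq3J^2D^2$, and the bound follows.
\end{proof}

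A classical example shows that, for bounded diameter, Theorem~\ref{thm:main} is tight up to the factor $(\log n)^{1/2+o(1)}$.

\begin{proposition}[Aigner and Fromme~\cite{AF84}]
For infinitely many $n$, some graph of order $n$ and diameter $3$ has cop number at least $\sqrt{n/2}$.
\end{proposition}

\begin{proof}
By~\cite{AF84}, the cop number of a graph of girth at least $5$ is at least its minimum degree. The incidence graph of a projective plane of order $q$ has diameter $3$, girth $6$, degree $q+1$ and order $2(q^2+q+1)$.
\end{proof}

\section{Fast robbers}\label{sec:fast}

We turn to a robber of speed $s$. A cop is now too slow to copy one of the robber's walks, but in an undirected graph he can follow a predicted walk backwards. For $s=1$, the next theorem follows from Erde's one-cop result~\cite{E26}.

\begin{theorem}\label{thm:fast}
Let $G$ be a connected graph on $n\geq2$ vertices, of diameter $D$, and let $s\geq1$ be an integer. Then $c_s(G)=O(sDn^{s/(s+1)}\log^3n)$, with an absolute implied constant. In particular, if $s$ is fixed and $D=n^{o(1)}$, then $c_s(G)\leq n^{s/(s+1)+o(1)}$.
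\end{theorem}

\begin{proof}
Put $\lambda=\lceil\log n\rceil$, $W=3D\lambda^2$, $U=(s+1)D\lambda$ and $T=2W$. We record $T$ rounds of the robber's play as a walk $R$ of length $sT$. In round $t$ the cops move knowing $R_{st}$, and then the robber goes from $r_{st}$ to $r_{s(t+1)}$. A cop \emph{intercepts} $R$ if, after his move in some round $t$, he stands on one of $r_{st},\ldots,r_{s(t+1)}$. An intercepted walk cannot be the record of a legal play in which the robber stays free.

We claim that for every distribution $P$ on walks of length $sT$, one cop can intercept $R$ with probability at least $p=n^{-s/(s+1)}/8$. Define
\[
d(t,\tau)=H(r_\tau\mid R_{st})-H(r_\tau\mid R_{s(t+1)})\geq0 ,
\]
and note that $\sum_t d(t,\tau)\leq\log n$ for every $\tau$.

Choose integers $t_1\in[D,D+W-1]$ and $g\in[1,U]$, and put $\tau_1=st_1+g$ and $k=\tau_1+t_1$. We have $\tau_1<N$, where
\[
N=sW+sD+U\leq sW(1+1/\lambda)\leq sT .
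\]
Let $t^*$ be the first $t\geq t_1$ with $k-t\leq s(t+1)$. Then $st^*\leq k-t^*\leq\tau_1$, so $t^*<T$.

The cop plays as follows. In round $t_1-D$, he draws a vertex $b_{t_1}$ from the law of $r_{\tau_1}$ given $R_{s(t_1-D)}$. He goes there and stays until the end of round $t_1$. In each round $t$ with $t_1<t\leq t^*$, he moves to a vertex $b_t$ drawn from the law of $r_{k-t}$ given $R_{st}$ and given that $r_{k-t+1}=b_{t-1}$. If this event has probability zero, he stays put. His moves are legal because $G$ is undirected.

Let $\mu_t$ be the law of $(R_{st},b_t)$ in this play, and let $\nu_t$ be the law of $(R_{st},r_{k-t})$ under $P$. Define $\mu'_t$ and $\nu'_t$ in the same way, with $R_{s(t+1)}$ in place of $R_{st}$. The walk is independent of the cop's random choices, so
\[
\KL(\nu_{t_1}\|\mu_{t_1})=\sum_{t=t_1-D}^{t_1-1}d(t,\tau_1)
\qquad\text{and}\qquad
\KL(\nu'_t\|\mu'_t)=\KL(\nu_t\|\mu_t)+d(t,k-t).
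\]
The cop's move in round $t+1$ is a Markov kernel that takes $\mu'_t$ to $\mu_{t+1}$ and $\nu'_t$ to $\nu_{t+1}$. Hence $\KL(\nu_{t+1}\|\mu_{t+1})\leq\KL(\nu'_t\|\mu'_t)$, and by induction,
\[
\KL(\nu'_{t^*}\|\mu'_{t^*})\leq\kappa(t_1,g):=\sum_{t=t_1-D}^{t_1-1}d(t,\tau_1)+\sum_{t=t_1}^{t^*}d(t,k-t).
\]
Under $\nu'_{t^*}$, the second coordinate always belongs to $\{r_{st^*},\ldots,r_{s(t^*+1)}\}$. This event therefore has probability at least $2^{-\kappa(t_1,g)}$ under $\mu'_{t^*}$, and it implies an interception.

We now average over the $WU$ choices of $(t_1,g)$. Only terms $d(t,\tau)$ with $1\leq\tau\leq N$ occur. Such a term occurs in the first sum for at most $D$ choices. It occurs in the second sum only if $g=\tau+t-(s+1)t_1$, hence for at most $U/(s+1)=D\lambda$ choices. The average of $\kappa$ is thus at most
\[
\frac{(D+D\lambda)\,N\log n}{WU}\leq\frac{s}{s+1}\Big(1+\frac1\lambda\Big)^2\log n\leq\frac{s}{s+1}\log n+3 ,
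\]
which proves the claim.

By the minimax theorem, some distribution on deterministic one-cop strategies intercepts every fixed walk with probability at least $p$. Draw $K=\lfloor(sT+1)\ln n/p\rfloor+1$ strategies from it independently. A given walk avoids all of them with probability less than $n^{-(sT+1)}$. So some $K$ strategies together intercept every walk, and $c_s(G)\leq K$.
\end{proof}

The exponent $s/(s+1)$ matches the lower bound of Alon and Mehrabian~\cite{AM11}. For three speeds, extremal graphs of very small diameter are easy to name.

\begin{proposition}[Mehrabian~\cite{M11}]
For $s\in\{1,2,4\}$ and infinitely many $n$, some graph $G$ of order $n$ and diameter $s+2$ satisfies $c_s(G)=\Omega(n^{s/(s+1)})$.
\end{proposition}

\begin{proof}
By~\cite{M11}, a $d$-regular graph of girth larger than $2s+2$ has $c_s(G)=\Omega(d^s)$. For every prime power $q$, there is a generalized $(s+2)$-gon of order $q$. Its incidence graph has degree $q+1$, diameter $s+2$, girth $2s+4$ and $\Theta(q^{s+1})$ vertices.
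\end{proof}

\section{Conclusion}\label{sec:conclu}

Several questions remain. Theorem~\ref{thm:main} leaves a factor $(\log n)^{1/2+o(1)}$ for graphs of bounded diameter. Its main part comes from the cap $\eta=1/\ln n$, which the union bound in Lemma~\ref{lem:round} requires and which costs a factor $\eta^{-1/2}$ in Lemma~\ref{lem:plan}. Can the cops be coordinated before their stopping rounds, so that $O_D(\sqrt n)$ of them suffice in undirected graphs of diameter $D$?

The dependence on $D$ is also unlikely to be optimal. It arises because each matching involves only the cops that stop in one round. Does the bound $\sqrt n\,(\log n)^{1/2+o(1)}$ hold for all connected graphs?

Finally, the proof of Theorem~\ref{thm:fast} uses independent cops throughout. It would be interesting to know whether stopping early also reduces the logarithmic factor when the robber is fast.

\end{document}
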